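\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\fix}{\mathrm{Fix}\,}
\newcommand{\per}{\mathrm{Per}\,}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\edo}{\mathrm{End}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The inertia conjecture beyond free and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

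\begin{abstract}
Let $G$ be a torsion-free hyperbolic group which is virtually free-by-cyclic. We prove
that, if $H^2(G;\Z)=0$, then the subgroup fixed by any family of endomorphisms of $G$ is
strongly inert, the size of a subgroup being measured by its first $L^2$-Betti number.
In a torsion-free hyperbolic one-relator group we prove the same for all retracts and all
periodic subgroups, and for all fixed subgroups if the exponent sums of the relator are
coprime. The main step is a proof of the compressed-inert conjecture for malnormal
quasiconvex subgroups. We also show that Scott's inequality
$\rk(\fix\phi)\leqslant\rk(G)$ fails both for hyperbolic one-relator groups and for limit
groups.
\end{abstract}
\maketitle

\section{Introduction}

Write $\rk(G)$ for the least number of generators of a group $G$. A family
$\B\subseteq\edo(G)$ has a \emph{fixed subgroup} and a \emph{periodic subgroup},
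 $$
\fix\B=\bigcap_{\phi\in\B}\fix\phi,\qquad \per\B=\bigcap_{\phi\in\B}\per\phi,
 $$
where $\fix\phi=\{g\in G\mid\phi(g)=g\}$ and $\per\phi=\bigcup_{k\geqslant1}\fix\phi^k$.
In free groups and surface groups these subgroups are small in a very strong sense. The
purpose of this paper is to prove that the same happens in a large class of
two-dimensional hyperbolic groups, and that in this class any failure comes from the
second cohomology.

We begin with the known results. A subgroup $H\leqslant G$ is \emph{inert} if
$\rk(K\cap H)\leqslant\rk(K)$ for all $K\leqslant G$, and \emph{compressed} if this holds
whenever $K$ contains $H$. Scott conjectured that $\rk(\fix\phi)\leqslant\rk(F)$ for each
automorphism $\phi$ of a free group $F$. This was proved by Bestvina--Handel~\cite{BH},
and then strengthened as follows.

\begin{thm}[Dicks--Ventura, \cite{DV}]
In a free group of finite rank, every family of injective endomorphisms has an inert
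fixed subgroup.
\end{thm}

Two problems were left in~\cite{DV}. The \emph{inertia conjecture} says that injectivity
is unnecessary, and the \emph{compressed-inert conjecture} says that all compressed
subgroups are inert. For arbitrary families of endomorphisms, Bergman~\cite{B} proved
Scott's inequality and Martino--Ventura~\cite{MV} proved compression.
Zhang--Ventura--Wu~\cite{ZVW} proved compression in surface groups and extended the
inertia conjecture to them. They also showed that, in direct products, a center can
destroy all these properties. Both conjectures have since been proved by
$L^2$-homological methods.

\begin{thm}[Antol\'{\i}n--Jaikin-Zapirain, \cite{AJ}]\label{AJ}
If $G$ is a free group of finite rank or a surface group, then $\fix\B$ is inert for
every $\B\subseteq\edo(G)$.
\end{thm}

\begin{thm}[Jaikin-Zapirain, \cite{J}]\label{J}
Every finitely generated compressed subgroup of a free group is inert.
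\end{thm}

For a countable group $K$ let $b(K)=b_1^{(2)}(K)$ be its first $L^2$-Betti number. It
equals $\rk(K)-1$ if $K\neq1$ is free, and $-\chi(K)$ for all non-trivial finitely
generated subgroups of the hyperbolic groups studied below. As in~\cite{AJ}, this number
will take the place of the rank. Proposition~\ref{rank fails} shows that the change
cannot be avoided.

\begin{defn}
A subgroup $H\leqslant G$ is \emph{strongly inert} in $G$ if
 $$
\sum_{KgH\in K\backslash G/H} b(K\cap gHg^{-1})\leqslant b(K)
 $$
for every $K\leqslant G$. A finitely generated $H\leqslant G$ is \emph{$L^2$-compressed}
in $G$ if $b(H)\leqslant b(K)$ for every finitely generated $K$ with
$H\leqslant K\leqslant G$.
\end{defn}

If $H$ is strongly inert, then $\rk(K\cap H)\leqslant\rk(K)$ whenever $K\cap H$ is free.
In particular, a free strongly inert subgroup is inert in the original sense.

We call a group \emph{admissible} if it is torsion-free, hyperbolic and virtually
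free-by-cyclic; the free kernel may have infinite rank. This class is large because of
the next result. In one direction it is due to Kielak--Linton. In the other,
specialness comes from \cite{HW}, \cite{L2} and~\cite{Ag}.

\begin{thm}[Kielak--Linton, \cite{KL}]\label{KL}
A torsion-free hyperbolic group $G$ is admissible if and only if it is virtually compact
special, $\cd_\Q(G)\leqslant2$ and $b_2^{(2)}(G)=0$.
\end{thm}

Thus hyperbolic limit groups are admissible, and so are torsion-free convex cocompact
Kleinian groups of infinite covolume. Every torsion-free hyperbolic one-relator group is
admissible as well. For one-relator groups with negative immersions this is
in~\cite{L1,KL}, and in general it follows from the recent preprint~\cite{O}.

Part of the proof of Theorem~\ref{J} is already available for admissible groups:
Jaikin-Zapirain--Kudlinska--S\'anchez-Peralta~\cite{JKS} showed that their
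$L^2$-compressed subgroups are $L^2$-independent (see Theorem~\ref{JKS}). For surface
and limit groups, the relation between independence and inertia is studied
in~\cite{SR}. In a general admissible group, however, independence does not imply
inertia. For example, a finite index subgroup of a hyperbolic group $F_n\rtimes\Z$ is
always $L^2$-independent, and it may meet $F_n$ in a subgroup of arbitrarily large rank.

The paper is organized as follows. Section~\ref{tools} introduces a homological form of
strong inertia and shows that it passes to arbitrary intersections.

In Section~\ref{malnormal} we prove that a malnormal quasiconvex subgroup of an admissible
group is strongly inert if and only if it is $L^2$-compressed (Theorem~\ref{main
malnormal}). This is what allows us to treat fixed subgroups that are not free.

Section~\ref{fixed} contains the main result: \emph{if $G$ is admissible and
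$H^2(G;\Z)=0$, then $\fix\B$ is strongly inert for every $\B\subseteq\edo(G)$}
(Theorem~\ref{main}). The free case of Theorem~\ref{AJ} is the one-dimensional instance
of this statement. Without the hypothesis on $H^2$, inertia and Scott's inequality both
fail, already for limit groups (Proposition~\ref{limit}).

In Section~\ref{onerel} we turn to torsion-free hyperbolic one-relator groups. Here
retracts and periodic subgroups are strongly inert with no hypothesis on $H^2$, and fixed
subgroups are strongly inert under a condition on the exponent sums of the relator
(Theorem~\ref{main onerel}). Two examples show that this condition cannot be dropped and
that $b$ cannot be replaced by the rank.

\section{Hereditarily independent subgroups}\label{tools}

Throughout this section $G$ is admissible. Then $\cd(G)\leqslant2$. A finitely generated
subgroup of $G$ is finitely presented by~\cite{FH}, hence hyperbolic by~\cite{Ge}, hence
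admissible.

Since $G$ is torsion-free and free-by-(virtually abelian), the division closure
$\D=\D(G)$ of $\Q G$ in the algebra of affiliated operators is a division
ring~\cite{Li}. We shall use the following standard properties, see~\cite{Li,Lu}. For
$K\leqslant G$, the ring $\D(K)$ is a division subring of $\D$, so the left $\Q K$-module
$\D$ is a direct sum of copies of $\D(K)$. The multiplication map
$\Q G\otimes_{\Q K}\D(K)\to\D$ is injective. Finally,
$b_i^{(2)}(K)=\dim_\D H_i(K;\D)$. Unadorned tensor products are taken over $\Q$ and carry
the diagonal action.

A subgroup $H\leqslant G$ is \emph{independent} (or $L^2$-independent) if
$H_1(H;\D)\to H_1(G;\D)$ is injective.

\begin{thm}[{\cite[Theorems 1.4 and 1.6]{JKS}}]\label{JKS}
Let $G$ be torsion-free and virtually free-by-cyclic. Then,
\begin{itemize}
\item[(i)] every finitely generated $L^2$-compressed subgroup of $G$ is independent;
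\item[(ii)] $\D$ is the universal division ring of fractions of $\Q G$. In particular,
the rank over $\D$ of a matrix with entries in $\Q G$ is at least the rank of its image
under the augmentation $\Q G\to\Q$.
\end{itemize}
\end{thm}

\begin{cor}\label{rational}
If $H\leqslant G$ is finitely generated and $H_2(G,H;\Q)=0$, then $H$ is independent.
\end{cor}

\begin{proof}
Both groups have finite classifying spaces, so the homology of the pair is computed by a
complex of finitely generated free $\Q G$-modules. Theorem~\ref{JKS}(ii) gives
$\dim_\D H_2(G,H;\D)\leqslant\dim_\Q H_2(G,H;\Q)=0$.
\end{proof}

\begin{lem}\label{free suffice}
Let $K\leqslant G$, let $M$ be a $\Q K$-module, and let $i\geqslant1$. If
$H_i(N;\D\otimes M)=0$ for every free subgroup $N\leqslant K$, then
$H_i(K;\D\otimes M)=0$.
\end{lem}

\begin{proof}
By transfer we may pass to a finite index subgroup, so we may assume that
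$K=N\rtimes\Z$ with $N$ free. The subring $S=\Q K\otimes_{\Q N}\D(N)$ of $\D(K)$ is a
twisted Laurent polynomial ring. Its Ore ring of fractions is $\D(K)$, which is therefore
flat over $S$. By Shapiro's lemma,
 $$
H_i(K;\D(K)\otimes M)\simeq H_i(K;S\otimes M)\otimes_S\D(K)\simeq
H_i(N;\D(N)\otimes M)\otimes_S\D(K)=0.
 $$
The claim follows because $\D$ is a direct sum of copies of $\D(K)$.
\end{proof}

In particular, $H_2(K;\D)=0$ for all $K\leqslant G$. So $b(K)=-\chi(K)$ if $K\neq1$ is
finitely generated. For such $K$ we also have
\begin{equation}\label{ranks}
b(K)=\rk(K)-1 \text{ if $K$ is free},\qquad b(K)\leqslant\rk(K)-2\text{ otherwise}.
\end{equation}
Indeed, take a presentation on $\rk(K)$ generators. If $K$ is not free, the relation
module is a non-zero submodule of $(\Z K)^{\rk(K)}$, so the second boundary map has
positive rank over $\D$.

\begin{defn}
Let $H\leqslant A\leqslant G$. We say that $H$ is \emph{hereditarily independent} in $A$
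if, for every $K\leqslant A$, the augmentation induces an injective map
\begin{equation}\label{hi}
H_1(K;\D\otimes\Q[A/H])\longrightarrow H_1(K;\D).
\end{equation}
\end{defn}

It makes no difference to use $\D(A)$ here instead of $\D$. Let $E_H$ be the kernel of
$\Q[G/H]\to\Q$. As $H_2(K;\D)=0$, a subgroup $H$ is hereditarily independent in $G$ if and
only if $H_1(K;\D\otimes E_H)=0$ for all $K\leqslant G$.

\begin{lem}\label{closure}
Hereditary independence implies strong inertia, and it is transitive. The hereditarily
independent subgroups of $G$ include the cyclic ones, and they are closed under directed
unions and under arbitrary intersections.
\end{lem}

\begin{proof}
By Shapiro's lemma, the source of~\eqref{hi} is
$\bigoplus_{KgH\subseteq A}H_1(K\cap gHg^{-1};\D)$. Comparing dimensions gives strong
inertia. This sum vanishes if $H$ is cyclic. The statement on directed unions holds
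because homology commutes with direct limits.

Let $H\leqslant A\leqslant G$. The map
$H_1(K;\D\otimes\Q[G/H])\to H_1(K;\D\otimes\Q[G/A])$ is the direct sum, over the double
cosets $KgA$, of the maps~\eqref{hi} for the subgroups $g^{-1}Kg\cap A$. This proves
transitivity.

If $H$ is hereditarily independent in $G$ and $A$ is any subgroup, then $H\cap A$ is
hereditarily independent in $A$, because $A/(H\cap A)$ is an $A$-orbit in $G/H$. With
transitivity, this takes care of finite intersections.

Now let $H=\bigcap_iH_i$, where the $H_i$ are hereditarily independent. We may assume
that this family is closed under finite intersections. Let $N\leqslant G$ be free with
basis $X$. For every module $M$, the group $H_1(N;M)$ is naturally a subgroup of
$\bigoplus_XM$. An element of $\bigoplus_X\D\otimes E_H$ involves finitely many cosets of
$H$, and these remain distinct modulo some $H_i$. So a non-zero element of
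$H_1(N;\D\otimes E_H)$ would have non-zero image in $H_1(N;\D\otimes E_{H_i})=0$. Hence
$H_1(N;\D\otimes E_H)=0$, and Lemma~\ref{free suffice} completes the proof.
\end{proof}

The next criterion adapts the argument used for free groups in~\cite{AJ,J}.

\begin{lem}\label{criterion}
Let $H\leqslant G$ be independent, and suppose that
\begin{equation}\label{star}
H_2(H;V)\longrightarrow H_2(G;V)\text{ is injective for every $\Q G$-module }V.
\end{equation}
Then $H$ is hereditarily independent in $G$.
\end{lem}

\begin{proof}
Consider the long exact sequence of $0\to V\otimes E_H\to V\otimes\Q[G/H]\to V\to0$.
Since $H_3(G;V)=0$, condition~\eqref{star} says that $H_2(G;V\otimes E_H)=0$ for every
$V$. Independence says that $H_1(G;\D\otimes E_H)=0$. Given $K\leqslant G$, put
$W=\Q G\otimes_{\Q K}\D(K)\leqslant\D$. In the exact sequence
 $$
H_2(G;(\D/W)\otimes E_H)\longrightarrow H_1(G;W\otimes E_H)\longrightarrow
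H_1(G;\D\otimes E_H)
 $$
the outer terms vanish, and the middle one is $H_1(K;\D(K)\otimes E_H)$.
\end{proof}

\begin{cor}\label{vertex}
Let $A$ be a vertex group in a splitting of $G$ with cyclic (possibly trivial) edge
groups. Then $A$ is hereditarily independent in $G$, and $H_2(A;\Fp)$ embeds in
$H_2(G;\Fp)$ for every prime $p$.
\end{cor}

\begin{proof}
An edge group $C$ has $H_1(C;\D)=0$, and $H_2(C;V)=0$ for all coefficients $V$. Apply the
Mayer--Vietoris sequence and Lemma~\ref{criterion}.
\end{proof}

\section{Inertia of malnormal subgroups}\label{malnormal}

Condition~\eqref{star} is empty when $H$ is free, but in general it does not follow from
independence. In this section we prove that it does when $H$ is quasiconvex and
malnormal, i.e., $H\cap gHg^{-1}=1$ for all $g\notin H$. Let $G(m)$ denote the amalgam of
$m$ copies of $G$ along $H$.

\begin{thm}\label{main malnormal}
Let $G$ be admissible, and let $H\leqslant G$ be malnormal and quasiconvex. The following
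are equivalent:
\begin{itemize}
\item[(a)] $H$ is $L^2$-compressed in $G$;
\item[(b)] $H$ is independent in $G$;
\item[(c)] $H$ is hereditarily independent in $G$;
\item[(d)] $H$ is strongly inert in $G$;
\item[(e)] $G(m)$ is virtually free-by-cyclic for every $m\geqslant2$.
\end{itemize}
\end{thm}

We shall need the following known facts about torsion-free hyperbolic groups.
\begin{itemize}
\item[(H1)] The fundamental group of a finite acylindrical graph of hyperbolic groups,
with edge groups quasiconvex in the vertex groups, is hyperbolic, and the vertex groups
are quasiconvex in it~\cite{BF,K2}. This applies to $X*_CY$ when $C$ is quasiconvex in
both factors and malnormal in $X$. In that case $Y$ is malnormal in $X*_CY$, as the
Bass--Serre tree shows. If moreover $X$ and $Y$ are virtually compact special, then so is
$X*_CY$~\cite{W}.
\item[(H2)] Every non-cyclic subgroup contains a free subgroup of rank two which is
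malnormal and quasiconvex in the ambient group~\cite{K1}.
\item[(H3)] If $N$ and $N\rtimes\Z$ are both hyperbolic, then $N$ is a free product of a
free group and closed surface groups.
\end{itemize}
Fact (H3) goes back to Paulin and Rips--Sela; let us recall the reason. A power of the
monodromy induces an outer automorphism of each one-ended free factor of $N$, with no
non-trivial periodic conjugacy class. Suppose that this factor is not a surface group.
Then either its canonical JSJ splitting~\cite{Bo} has an edge, or its outer automorphism
group is finite~\cite{P}. Both alternatives produce a periodic class.

The proof of Theorem~\ref{main malnormal} has two steps. We first enlarge the pair
$(G,H)$ until both groups have Euler characteristic zero, and then we apply (H3) to a
virtual fiber of $G(m)$. The idea of killing $b$ in order to obtain a finitely generated
fiber comes from~\cite{KL}.

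\begin{lem}\label{choice}
An admissible group $M$ with $b(M)>0$ has a free subgroup of rank two which is malnormal,
quasiconvex and independent.
\end{lem}

\begin{proof}
Put $\D=\D(M)$. The space $H^1(M;\D)$ is dual to $H_1(M;\D)\neq0$, so there is a
non-inner derivation $\delta\colon M\to\D$. The affine action $g\cdot\xi=g\xi+\delta(g)$
on $\D$ has no global fixed point. Each $g\neq1$ has exactly one fixed point, since $1-g$
is invertible. Choose $g,h\neq1$ with different fixed points. They have no common
non-trivial power, so $A_0=\langle g^k,h^k\rangle$ is free of rank two for large $k$.

The group $A_0$ has no fixed point, so $H_1(A_0;\D)\to H_1(M;\D)$ is non-zero. Its source
has dimension one, and thus $A_0$ is independent. By (H2), $A_0$ contains a free subgroup
$A$ of rank two which is malnormal and quasiconvex in $M$. Clearly $A$ is
$L^2$-compressed in $A_0$. So it is independent in $A_0$ by Theorem~\ref{JKS}(i), and
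hence in $M$.
\end{proof}

\begin{prop}\label{enlarge}
Let $G$ be admissible, and let $H\leqslant G$ be malnormal, quasiconvex and independent.
There exist an admissible group $G^+\geqslant G$ and a malnormal quasiconvex subgroup
$H^+\leqslant G^+$ such that $H^+\cap G=H$ and $b(G^+)=b(H^+)=0$.
\end{prop}

\begin{proof}
We use induction on $b(G)$. Since $b(H)\leqslant b(G)$, there is nothing to prove if
$b(G)=0$. So assume $b(G)>0$.

Fix a hyperbolic group $\Lambda=F_3\rtimes\Z$, see~\cite{Bri}. It is admissible and all
its $L^2$-Betti numbers vanish. Apply Lemma~\ref{choice} to $H$ if $b(H)>0$, and to $G$
otherwise. In both cases we get a subgroup $A\simeq F_2$ which is malnormal, quasiconvex
and independent in $G$. Using (H2), identify $A$ with a malnormal quasiconvex subgroup of
$\Lambda$, and put
 $$
G'=G*_A\Lambda,\qquad H'=\begin{cases}H*_A\Lambda&\text{if }b(H)>0,\\
H&\text{if }b(H)=0.\end{cases}
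 $$
By (H1), $G'$ is torsion-free, hyperbolic and virtually compact special. As $A$ is free
and independent in $G$, the Mayer--Vietoris sequence gives $\cd(G')\leqslant2$ and
$b_2^{(2)}(G')=0$. So $G'$ is admissible by Theorem~\ref{KL}. With $\D=\D(G')$, the same
sequence gives
 $$
H_1(G';\D)=H_1(G;\D)/H_1(A;\D),
 $$
and therefore $b(G')=b(G)-1$.

If $b(H)>0$, we likewise have $H_1(H';\D)=H_1(H;\D)/H_1(A;\D)$, so $H'$ is independent in
$G'$. Also $G'=G*_HH'$. Hence $H'\cap G=H$, and (H1) shows that $H'$ is malnormal and
quasiconvex. If $b(H)=0$, then $H'=H$ is trivially independent. It is malnormal and
quasiconvex in $G'$ because $G$ is, by (H1). In either case the inductive hypothesis
applies to $(G',H')$.
\end{proof}

\begin{prop}\label{double}
Let $G$ be admissible, and let $H\leqslant G$ be malnormal, quasiconvex and not free. If
$b(G)=b(H)=0$, then $G*_HG$ is virtually free-by-cyclic.
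\end{prop}

\begin{proof}
We start with an observation. If $K=N\rtimes\Z$ is admissible, $N$ is free and
$\chi(K)=0$, then $N$ has finite rank. Indeed, the $H_i(N;\Q)$ are finitely generated
$\Q[t^{\pm1}]$-modules, and the alternating sum of their ranks is $\chi(K)$. So
$H_1(N;\Q)$ is a torsion module, and has finite dimension over $\Q$.

Choose a finite index normal subgroup $G_0\leqslant G$ and an epimorphism
$\psi\colon G_0\to\Z$ with free kernel $F$. By the observation, $F$ is finitely
generated. For $g\in G$, the group $G_0\cap gHg^{-1}$ has Euler characteristic zero. It
is not free, since a torsion-free virtually free group is free. Hence $\psi$ is non-zero
on it, and $F\cap gHg^{-1}$ is finitely generated. It also follows that each $G_0$-orbit
in $G/H$ consists of finitely many $F$-orbits, so $F\backslash G/H$ is finite.

Regard $G(m)$ as a star of groups, with center $H$ and $m$ leaves, and let $T_m$ be its
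Bass--Serre tree. Give type $0$ to the vertices over the center, and type $i$ to those
over the $i$-th leaf. A vertex of type $0$ has exactly one neighbour of each type
$1,\ldots,m$. Every segment with three edges has an interior vertex of non-zero type, so
its pointwise stabilizer is trivial by malnormality. By (H1), $G(m)$ is hyperbolic.

Let $\pi\colon G(m)\to G$ be the identity on each copy of $G$, and put $N_m=\pi^{-1}(F)$.
The graph $N_m\backslash T_m$ has $s=|F\backslash G/H|$ vertices of type $0$, one vertex
of each other type, and $sm$ edges. Its vertex and edge groups are copies of $F$ and of
the groups $F\cap gHg^{-1}$, so they are free of finite rank. Thus $N_m$ is hyperbolic by
(H1), and
\begin{equation}\label{linear}
\rk(N_m)\leqslant cm
\end{equation}
for a constant $c$ independent of $m$. The group $\pi^{-1}(G_0)=N_m\rtimes\Z$ has finite
index in $G(m)$. So, by (H3), $N_m$ is a free product of a free group and closed surface
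groups.

It remains to show that $N_2$ is free. If not, it contains a closed surface group $S$.
This group fixes no vertex of $T_2$, since the vertex stabilizers in $N_2$ are free. So
its minimal invariant subtree contains a line, and hence vertices of both types $1$ and
$2$. For $1\leqslant i<j\leqslant m$, embed $G(2)$ in $G(m)$ as the amalgam of the $i$-th
and $j$-th copies of $G$, and let $S_{ij}\leqslant N_m$ be the image of $S$. The non-zero
types occurring in the minimal subtree of $S_{ij}$ are exactly $i$ and $j$.

By Kurosh's theorem, $S_{ij}$ is conjugate into a surface factor of $N_m$. It has finite
index there, because it is not free. The set of types in the minimal subtree is unchanged
by conjugation and by passing to a finite index subgroup. Hence different pairs $\{i,j\}$
give different surface factors, and $\rk(N_m)\geqslant m(m-1)/2$ by Grushko's theorem.
This contradicts~\eqref{linear} for large $m$.
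\end{proof}

\begin{proof}[Proof of Theorem~\ref{main malnormal}]
We know that (c) implies (d), and clearly (d) implies (a). By Theorem~\ref{JKS}(i), (a)
implies (b).

Assume (b). We claim that~\eqref{star} holds, and to see this we may suppose that $H$ is
not free. Take $(G^+,H^+)$ from Proposition~\ref{enlarge}. Since $H^+\cap G=H$, the double
$G*_HG$ embeds in $G^+*_{H^+}G^+$. So $\cd_\Q(G*_HG)\leqslant2$ by
Proposition~\ref{double}. View a $\Q G$-module $V$ as a module over $G*_HG$ by folding the
two factors. The Mayer--Vietoris sequence
 $$
0=H_3(G*_HG;V)\longrightarrow H_2(H;V)\longrightarrow H_2(G;V)\oplus H_2(G;V)
 $$
proves the claim, because the two components of the last map agree up to sign. Now
Lemma~\ref{criterion} gives (c).

Still assuming (b), write $G(m)=G*_HG(m-1)$. By (H1) and induction, $G(m)$ is hyperbolic
and virtually compact special. The Mayer--Vietoris sequence gives
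$\cd_\Q(G(m))\leqslant2$ by~\eqref{star}, and $b_2^{(2)}(G(m))=0$ by (b). So (e) follows
from Theorem~\ref{KL}.

Finally assume (e), and let $1\neq H\leqslant K\leqslant G$ with $K$ finitely generated.
The amalgam of $m$ copies of $K$ along $H$ is a subgroup of the admissible group $G(m)$,
so $m\chi(K)-(m-1)\chi(H)\leqslant0$. Letting $m\to\infty$ we get $b(H)\leqslant b(K)$,
which is (a).
\end{proof}

\section{Fixed points in virtually free-by-cyclic groups}\label{fixed}

A fixed subgroup can be reached in three steps: pass to a retract, then to a vertex group
of a cyclic splitting, and then to the fixed subgroup of an automorphism of finite order.
This reduction combines known results. The first step follows O'Neill--Turner~\cite{OT}
and Groves~\cite{Gr}.

\begin{lem}\label{reduction}
Let $G$ be admissible, and let $\phi\in\edo(G)$ have non-cyclic fixed subgroup. There are
finitely generated $\phi$-invariant subgroups $\fix\phi\leqslant A\leqslant R\leqslant G$
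such that $R$ is a retract of $G$, $A$ is a vertex group in a (possibly trivial) splitting
of $R$ with cyclic edge groups, and $\phi|_A$ is an automorphism of finite order.
\end{lem}

\begin{proof}
By a theorem of Sela, the kernels of the powers of an endomorphism of a torsion-free
hyperbolic group stabilize, see~\cite{Gr}. So $\phi$ is injective on $L=\phi^k(G)$ for
some $k$. Let $R$ be a free factor of $L$ of least rank containing $\fix\phi$. It is
hyperbolic, and freely indecomposable relative to $\fix\phi$. The same is true of
$\phi(R)\leqslant L$. As $R\cap\phi(R)$ is a free factor of $\phi(R)$ containing
$\fix\phi$, we get $\phi(R)\leqslant R$.

If a torsion-free hyperbolic group is freely indecomposable relative to a non-trivial
subgroup, every injective endomorphism fixing that subgroup pointwise is
onto~\cite[Theorem~4.2]{PS}. Hence $\alpha=\phi|_R\in\aut(R)$. If $\rho\colon L\to R$ is a
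retraction, then $\alpha^{-k}\rho\phi^k$ retracts $G$ onto $R$.

By Guirardel--Levitt~\cite[Theorem~8.2]{GL}, the non-elementary subgroup
$\fix\alpha=\fix\phi$ lies in an $\alpha$-invariant vertex group $A$ of a splitting of $R$
over cyclic subgroups, and $\alpha|_A$ has finite order in $\mathrm{Out}(A)$. Such a
vertex group is finitely generated. An inner automorphism fixing a non-cyclic subgroup is
trivial, so $\alpha|_A$ has finite order.
\end{proof}

The second step is covered by Corollary~\ref{vertex}. The other two produce malnormal
subgroups.

\begin{lem}\label{are malnormal}
In a torsion-free hyperbolic group, retracts and fixed subgroups of automorphisms of
finite order are malnormal and quasiconvex.
\end{lem}

\begin{proof}
Retracts are undistorted, and fixed subgroups of automorphisms are quasiconvex
by~\cite{N}. Let $\theta$ be a retraction or an automorphism of finite order, and suppose
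that $\theta$ fixes $h\neq1$ and $ghg^{-1}$. Then $z=g^{-1}\theta(g)$ lies in the
centralizer of $h$. This centralizer is infinite cyclic, so $\theta$ fixes it pointwise.
Hence $\theta^k(g)=gz^k$ for all $k\geqslant0$. Since $\theta$ has only finitely many
distinct powers, $z=1$ and $g\in\fix\theta$.
\end{proof}

\begin{prop}\label{smith}
Let $A$ be admissible, and let $p$ be a prime with $H_2(A;\Fp)=0$. If $\sigma\in\aut(A)$
has order a power of $p$, then $\fix\sigma$ is hereditarily independent in $A$.
\end{prop}

\begin{proof}
Suppose first that $\sigma$ has order $p$, and put $H=\fix\sigma$. The hyperbolic group
$A\rtimes\langle\sigma\rangle$ acts properly and cocompactly on a simplicial complex in
which each finite subgroup has contractible fixed set~\cite{MS}. The quotient by $A$ is a
finite classifying space $X$ for $A$, on which $\sigma$ acts. The image of the fixed set
of $\sigma$ is a component $Y$ of $X^\sigma$, and it is a classifying space for $H$.

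Smith's inequality \cite[Theorem~III.4.1]{Br}, with coefficients in $\Fp$, says that
 $$
\dim H_2(X/\sigma,X^\sigma)+\sum_{i\geqslant2}\dim H_i(X^\sigma)\leqslant
\sum_{i\geqslant2}\dim H_i(X).
 $$
The right hand side is zero. The chain complex $C_*(X,X^\sigma;\Fp)$ is free over
$\Fp\langle\sigma\rangle$, so the powers of $\sigma-1$ filter it with $p$ quotients
isomorphic to $C_*(X/\sigma,X^\sigma;\Fp)$. Hence $H_2(X,X^\sigma;\Fp)=0$. We conclude
that $H_2(H;\Fp)=0$ and that $H_1(Y;\Fp)\to H_1(X;\Fp)$ is injective. Therefore
$H_2(X,Y;\Fp)=0$ and, the pair being finite, $H_2(X,Y;\Q)=0$.

By Corollary~\ref{rational}, $H$ is independent. By Lemma~\ref{are malnormal} and
Theorem~\ref{main malnormal}, it is hereditarily independent.

If $\sigma$ has order $p^s$ with $s>1$, apply the above to $\sigma^{p^{s-1}}$. Its fixed
subgroup $H$ is admissible, $H_2(H;\Fp)=0$, and $\sigma|_H$ has smaller order. Induction
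and transitivity finish the proof.
\end{proof}

A \emph{period} of $\phi\in\edo(G)$ will mean the size of the orbit of an element of
$\per\phi$.

\begin{thm}\label{general}
Let $G$ be an admissible group all of whose retracts are $L^2$-compressed, and let
$\B\subseteq\edo(G)$. Then,
\begin{itemize}
\item[(i)] $\per\B$ is strongly inert in $G$;
\item[(ii)] $\fix\B$ is strongly inert in $G$, provided that $H_2(G;\Fp)=0$ for each
prime $p$ dividing a period of a member of $\B$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{closure}, it suffices to prove that $\per\phi$, respectively $\fix\phi$, is
hereditarily independent for each $\phi\in\B$. Note that every subgroup $A$ given by
Lemma~\ref{reduction} is hereditarily independent in $G$. Indeed, $A$ is so in $R$ by
Corollary~\ref{vertex}, and $R$ is so in $G$ by Lemma~\ref{are malnormal} and
Theorem~\ref{main malnormal}.

(i) The group $\per\phi$ is the increasing union of the groups $\fix\phi^{k!}$. If all of
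them are cyclic, we are done by Lemma~\ref{closure}. Otherwise, for large $k$,
Lemma~\ref{reduction} applied to $\phi^{k!}$ gives a subgroup $A_k$ with
$\fix\phi^{k!}\leqslant A_k\leqslant\fix\phi^{l!}$ for some $l$. So $\per\phi$ is the
directed union of the $A_k$, and Lemma~\ref{closure} applies again.

(ii) We may assume that $\fix\phi$ is not cyclic. Take $A$ and $R$ from
Lemma~\ref{reduction}, and let $\sigma_p$ generate the Sylow $p$-subgroup of the finite
cyclic group $\langle\phi|_A\rangle$. Then $\fix\phi=\bigcap_p\fix\sigma_p$. If
$\sigma_p\neq Id$, then $p$ divides a period of $\phi$, and
 $$
H_2(A;\Fp)\hookrightarrow H_2(R;\Fp)\hookrightarrow H_2(G;\Fp)=0.
 $$
By Proposition~\ref{smith}, each $\fix\sigma_p$ is hereditarily independent in $A$, and
hence in $G$. So is their intersection.
\end{proof}

The hypothesis on retracts is also necessary for (i), since a retract is the periodic
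subgroup of a retraction. We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a torsion-free hyperbolic group which is virtually free-by-cyclic, and suppose
that $H^2(G;\Z)=0$. Then, for every $\B\subseteq\edo(G)$, the subgroup $H=\fix\B$
satisfies
 $$
\sum_{KgH\in K\backslash G/H}b(K\cap gHg^{-1})\leqslant b(K)
 $$
for all $K\leqslant G$. In particular, $\rk(K\cap\fix\B)\leqslant\rk(K)$ whenever
$K\cap\fix\B$ is free.
\end{thm}

\begin{proof}
As $G$ has a finite classifying space and $\cd(G)\leqslant2$, we have
$H^2(G;k)=H^2(G;\Z)\otimes_\Z k$ for every field $k$. So $H_2(G;\Q)$ and all the
$H_2(G;\Fp)$ vanish. If $R$ is a retract, then $H_1(R;\Q)\to H_1(G;\Q)$ is injective, and
thus $H_2(G,R;\Q)=0$. By Corollary~\ref{rational}, $R$ is independent, hence
$L^2$-compressed. Now apply Theorem~\ref{general}(ii).
\end{proof}

\begin{cor}
The fixed subgroup of every family of endomorphisms is strongly inert in each of the
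following groups:
\begin{itemize}
\item[(i)] hyperbolic groups $F_n\rtimes_\theta\Z$ with
$\det(Id-\theta^{\rm ab})=\pm1$;
\item[(ii)] fundamental groups of convex cocompact hyperbolic $3$-manifolds having the
integral homology of a handlebody.
\end{itemize}
\end{cor}

\begin{proof}
These groups are admissible, and $H^2(G;\Z)=0$. In case (i) this is because $H^2(G;\Z)$
is the cokernel of $Id-\theta^*$ on $H^1(F_n;\Z)$.
\end{proof}

\begin{rem}
Hyperbolicity is needed, by the construction with central elements from~\cite{ZVW}. The
trefoil group $G=\langle x,y\mid x^2=y^3\rangle=F_2\rtimes\Z$ has $H^2(G;\Z)=0$ and
$b(G)=0$. If $\psi\colon G\to\Z$ is the abelianization, then $g\mapsto gx^{2\psi(g)}$ is an
endomorphism with fixed subgroup $F_2$.
\end{rem}

The hypothesis on $H^2$ is needed as well. To compute fixed subgroups in examples we use
the following observation.

\begin{rem}\label{involution}
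Let $\sigma$ be a simplicial involution of a finite aspherical complex, fixing the base
point, and suppose that its fixed set is a graph. By Smith theory, the based lift of
$\sigma$ to the universal cover has mod $2$ acyclic fixed set, which is then a tree. This
tree covers the component of the fixed graph through the base point, with deck group
$\fix\sigma_*$. So $\fix\sigma_*$ is the fundamental group of that component.
\end{rem}

\begin{prop}\label{limit}
For every $m\geqslant5$ there is a hyperbolic limit group $G$, with $b(G)=2$ and
$\rk(G)\leqslant m+3$, which has a free retract of rank $m-1$ and an involution whose
fixed subgroup is free of rank $2m-1>\rk(G)$.
\end{prop}

\begin{proof}
Take two roses with petals $a,b$ and join them by $m$ annuli, attaching both ends of the
$i$-th one along $w_i=a^ib^2a^i$. The resulting complex is aspherical with Euler
characteristic $-2$. Its fundamental group $G$ is generated by $4+(m-1)$ elements, and
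killing the two vertex groups retracts it onto $F_{m-1}$. The groups $\langle w_i\rangle$
form a malnormal family in $F_2$, so $G$ is hyperbolic by (H1). The edge groups are
maximal cyclic and the folding map $G\to F_2$ is injective on both vertex groups, so $G$
is a limit group~\cite[Section~4]{CG}.

Reverse all four petals. As $w_i$ is a palindrome, this extends to a reflection of each
annulus. As $w_i$ has even length, both fixed arcs of the reflection join the vertices of
the two roses. So the fixed component through these vertices has two vertices and $2m$
edges, and Remark~\ref{involution} applies.
\end{proof}

\section{Fixed points in one-relator groups}\label{onerel}

Let $G=F/\ncl{w}$, where $F$ is free of finite rank and $w\neq1$ is not a proper power.
Let $d\geqslant0$ be the greatest common divisor of the exponent sums of $w$. The
presentation complex is aspherical, so $H^2(G;\Z)=\Z/d\Z$, and $H_2(G;\Fp)\neq0$ exactly
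when $p$ divides $d$. In contrast with Proposition~\ref{limit}, retracts behave well here
even when $d=0$.

\begin{thm}\label{main onerel}
Let $G=F/\ncl{w}$ be a torsion-free hyperbolic one-relator group, and let
$\B\subseteq\edo(G)$. Then,
\begin{itemize}
\item[(i)] $\per\B$ is strongly inert in $G$; in particular, so is every retract;
\item[(ii)] if the periods of all members of $\B$ are coprime to $d$, then $\fix\B$ is
strongly inert in $G$; in particular, this holds for every $\B$ when $d=1$.
\end{itemize}
\end{thm}

We use~\cite{O} only to know that $G$ is admissible. The other ingredient is the following
case of the dependence theorem of Louder--Wilton.

\begin{thm}[Louder--Wilton, \cite{LW}]\label{LW}
Let $S\leqslant F$ be finitely generated, and let
$\langle u_1\rangle,\ldots,\langle u_k\rangle$ be a malnormal family of non-trivial
subgroups of $S$. Suppose that there is no decomposition $S=S'*\langle u_i\rangle$ with
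every $u_j$, $j\neq i$, conjugate into $S'$. If $t_1=1,t_2,\ldots,t_k\in F$ satisfy
$t_ju_jt_j^{-1}=u_1$, then
 $$
\rk\langle S,t_2,\ldots,t_k\rangle\leqslant\rk(S)-k+1.
 $$
\end{thm}

\begin{lem}\label{overgroup}
With $G$ as in Theorem~\ref{main onerel}, every finitely generated non-free subgroup $K$
is contained in a subgroup $P\leqslant G$ with $\rk(P)\leqslant b(K)+2$.
\end{lem}

\begin{proof}
Consider finitely generated subgroups $S\leqslant F$, together with elements
$u_1,\ldots,u_k\in S$ conjugate to $w$ in $F$, such that the projection $F\to G$ induces
an isomorphism $S/\ncl{u_1,\ldots,u_k}\to K$. Such data exist. Indeed, lift the generators
of a finite presentation of $K$ to $F$, write each relator as a product of conjugates of
$w^{\pm1}$, and let $S$ be generated by the lifts and by these conjugates.

Choose the data with $k$ minimal. Then $k\geqslant1$, because $K$ is not free. No $u_j$ is
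a proper power, and by minimality no $u_j$ is conjugate in $S$ to $u_i^{\pm1}$ for
$i\neq j$. So the $\langle u_j\rangle$ form a malnormal family. A decomposition
$S=S'*\langle u_i\rangle$ as in Theorem~\ref{LW} would allow us to replace $S$ by $S'$ and
discard $u_i$, so there is none.

Let $P$ be the image in $G$ of the subgroup $\langle S,t_2,\ldots,t_k\rangle$ from
Theorem~\ref{LW}. Our presentation of $K$ gives $b(K)\geqslant\rk(S)-k-1$, and hence
$\rk(P)\leqslant\rk(S)-k+1\leqslant b(K)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main onerel}]
By Theorem~\ref{general}, it is enough to show that every retract $R\neq1$ is
$L^2$-compressed. Let $K\geqslant R$ be finitely generated. The retraction maps every
overgroup of $R$ onto $R$. If $K$ is free, this gives $b(R)\leqslant b(K)$ at once.

Otherwise take $P\geqslant K$ from Lemma~\ref{overgroup}. If $R$ is not free,
then~\eqref{ranks} gives $b(R)\leqslant\rk(R)-2\leqslant\rk(P)-2\leqslant b(K)$. If $R$ is
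free, then $\rk(R)<\rk(P)$. Indeed, a finitely generated group which maps onto a free
group of the same rank is free, while $P$ contains $K$. So
$b(R)=\rk(R)-1\leqslant\rk(P)-2\leqslant b(K)$.
\end{proof}

The condition on periods in Theorem~\ref{main onerel}(ii) cannot be omitted.

\begin{prop}\label{reflection}
There is a torsion-free hyperbolic one-relator group $G$ with an involution $\sigma$ such
that $b(G)=0$ and $b(\fix\sigma)=1$.
\end{prop}

\begin{proof}
In $F=\langle a,x\rangle$ let $\sigma(a)=a$ and $\sigma(x)=x^{-1}$. Put
$u=xaxa^2x\cdots a^{11}x$ and $w=u\,\sigma(u)^{-1}$. The word $w$ has length $156$ and is
not a proper power. A piece contains no subword $(xa^ix)^{\pm1}$ with $i\neq0$, so it has
length at most $24$. Thus $G=F/\ncl{w}$ satisfies $C'(1/6)$ and is hyperbolic, and
$b(G)=-\chi(G)=0$.

The involution $\sigma$ acts on the presentation complex. It reflects the $2$-cell in the
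diameter joining the endpoints of $u$. The fixed component through the vertex consists of
this diameter and the loop $a$, so $\fix\sigma\simeq F_2$ by Remark~\ref{involution}.
\end{proof}

The last example shows that Theorems~\ref{main} and~\ref{main onerel} become false if $b$
is replaced by the rank, even for $K=G$ and a single Dehn twist.

\begin{prop}\label{rank fails}
There is a torsion-free hyperbolic one-relator group $G$ on six generators, with
$H^2(G;\Z)=0$, which has an automorphism $\phi$ such that $\rk(\fix\phi)=7$.
\end{prop}

\begin{proof}
Let $P=\langle c_1,c_2,s\mid c_2=xc_1x^{-1}\rangle$, where $x=s^2c_1c_2$. In the basis
$s$, $z=c_1c_2$, $r=c_1x$ this becomes
 $$
P=\langle s,z\rangle*_{z(s^2z)^2=r^2}\langle r\rangle.
 $$
The word $z(s^2z)^2$ is not a proper power, so $P$ is hyperbolic by (H1). It is not
primitive either, since as a cyclic word it contains both $z^2$ and $s^2$. A cyclic
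amalgam of free groups is free only if the amalgamated element is primitive in one
factor~\cite{Sh}. So $P$ is not free, and $\rk(P)=3$ by~\eqref{ranks}. The element
$c=c_1=rx^{-1}$ has syllable length two, so it is not a proper power in $P$.

Attach free groups $U_i=\langle a_i,b_i\rangle$ to $P$ along $c_i=a_i^2b_i^3$, for
$i=1,2$, and call the result $M$. Eliminating $c_1$ and $c_2$, we see that
$G=M*\langle t\rangle$ has generators $a_1,b_1,a_2,b_2,s,t$ and the single relator
$c_2^{-1}xc_1x^{-1}$. The exponent sums of $a_1$ and $b_1$ in it are $2$ and $3$, so
$d=1$. The group $G$ is torsion-free, and it is hyperbolic by (H1).

Since $x^{-1}c_2x=c$, we can also write $M=A*_{\langle c\rangle}P$, where
$A=U_1*_{\langle c\rangle}x^{-1}U_2x$. As before, $A$ is not free, $\rk(A)=4$, and $c$ is
not a proper power in $A$. Now $G$ is the HNN extension of
 $$
V=A*tPt^{-1}
 $$
in which $t$ conjugates $c\in A$ to $c'=tct^{-1}\in tPt^{-1}$. The pair
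$\langle c\rangle$, $\langle c'\rangle$ is a malnormal family in $V$, and $\rk(V)=7$ by
Grushko's theorem. Let $\phi$ fix $V$ pointwise and send $t$ to $tc$. We claim that
$\fix\phi=V$.

Let $v$ be the vertex of the Bass--Serre tree stabilized by $V$, and let $f$ be the
automorphism of the tree given by $f(gv)=\phi(g)v$. It fixes every edge at $v$. A
neighbour of $v$ has the form $gv$, with $g=ht^{\pm1}$ and $h\in V$. For such $g$ we have
$\phi(g)=\gamma g$, where $\gamma$ generates the stabilizer of the edge $[v,gv]$. So $f$
acts as $\gamma$ on the edges at $gv$ and, by malnormality, it fixes only one of them.
Thus $v$ is the only vertex at which $f$ fixes more than one edge. If $\phi(g)=g$, then
$f$ fixes every edge at $gv$, and hence $g\in V$.
\end{proof}

One case is not covered by Theorem~\ref{main onerel}: fixed subgroups of endomorphisms
having a period that shares a prime with $d$. There strong inertia can fail, by
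Proposition~\ref{reflection}. We expect, but have not proved, that $b(\fix\B)$ never
exceeds $b(G)$ by more than it does in that example.

\begin{conj}
If $G\neq1$ is a torsion-free hyperbolic one-relator group and $\B\subseteq\edo(G)$, then
$b(\fix\B)\leqslant\rk(G)-1$.
\end{conj}

\end{document}
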